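\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\br}[1]{\langle #1\rangle}
\begin{document}
\title{Lattice Recoil and the Hofstadter Spectrum of a Wigner Crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Photoluminescence from a full Landau level near a Wigner crystal is studied without the Hartree-Fock or harmonic approximations. Zheng and Fertig predicted that this geometry displays the entire Hofstadter spectrum of the lattice. It is proved that, in the limit of small filling factor, the recoil of the crystal erases even the largest gaps. This holds at every layer separation, with or without the potential of the ionized acceptor. A modified geometry is proposed, in which a metallic plane lies just behind the full Landau level. Its exact many-body spectrum is shown to converge to the full Hofstadter spectrum as the plane is brought closer, with error bounds that do not depend on the size of the crystal.
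\end{abstract}
\maketitle

A strong perpendicular magnetic field removes the kinetic energy that keeps a two-dimensional electron system liquid. In the lowest Landau level an electron can be localized to within a magnetic length $l$. When the filling factor $\nu=2\pi l^2n$ is small, $n$ being the density, the Coulomb repulsion is then expected to order the electrons into a triangular Wigner crystal (WC) \cite{wc,trial}. A charge moving in the static potential of this lattice has a Hofstadter spectrum \cite{hof}, whose bands and gaps are fixed by the number $1/\nu$ of flux quanta per unit cell.

There is now direct evidence for the crystal. Its period has been detected by transport in an adjacent layer \cite{deng}, its vibrations have been seen in tunneling \cite{jang}, and it has been imaged \cite{tsui}. Whether spectroscopy can reveal its Hofstadter spectrum is a separate question, because the lattice responds to the charge that probes it. Liu, Fertig and Das Sarma \cite{lfd} found that phonon shakeup removes the Hofstadter splittings from photoluminescence (PL) when a crystal electron recombines with a localized hole, although they expected the bands of an itinerant hole to survive. Removal of a crystal electron has also been treated in harmonic models \cite{harm}. Zheng and Fertig \cite{zf} proposed to avoid shakeup by taking the electron from a separate probe layer containing a full Landau level. They showed in the Hartree-Fock approximation that its density of states is the complete Hofstadter spectrum. An analogous spectrum was recently obtained for Laughlin quasiholes in a rigid periodic potential \cite{anyon}.

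In this work we treat the probe-layer geometry with the full Coulomb dynamics of the crystal. The probe layer is uniform only until the photon is emitted. Afterwards it contains a hole, and the hole sets the lattice in motion. We first determine what this motion does to the spectrum, and then give a geometry in which it is harmless.

There are two results. We set $\hbar$, the lattice constant, and the Coulomb energy at that distance equal to one, so that the largest Hofstadter gaps are of order $l^2$ \cite{zf,wilk}. Firstly, as $\nu\to0$ the spectrum in the geometry of Ref.~\cite{zf} is smooth on the much larger scale $l$, even when measured with a resolution that is an arbitrarily small fixed fraction of those gaps [Eqs.~(\ref{A}) and (\ref{flat})]. A gap requires the system to return to its initial state, and we show that distant electrons prevent this. Secondly, a metallic plane at a small distance $s$ behind the probe layer reduces the gaps in proportion to $s$, but reduces the noise power of the lattice in proportion to $s^2$. Every open Hofstadter gap then appears as $s\to0$, with the correct spectral weight on either side [Eqs.~(\ref{B1})--(\ref{Vstar})].

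Both layers are taken to be thin, clean, spin polarized and confined to the lowest Landau level, with no tunneling between them. Let $H_c$ be the Hamiltonian of the crystal layer and $\Omega$ its state, with $H_c\Omega=0$. A full Landau level has only one state and exerts a uniform potential, so its product with $\Omega$ is an exact eigenstate. Recombination at a pointlike neutral acceptor, whose lateral position we take as the origin, leaves a hole in the Gaussian orbital $\chi$ centered there. The interactions within the probe layer commute with the magnetic translations, which act irreducibly on one-hole states, and so contribute only a constant. The distribution of final energies, which gives the PL line shape, is therefore exactly
\begin{equation}
I(E)=\int\frac{dt}{2\pi}\,e^{iEt}G(t),\qquad G(t)=\br{\chi\Omega|e^{-iHt}|\chi\Omega},
\end{equation}
where, with projection on the lowest Landau level understood,
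\begin{equation}
H=H_c-\sum_jv_d(r_j-r)+Q\Big[\sum_jv_{d_A}(r_j)-v_{d_A-d}(r)\Big].
\label{H}
\end{equation}
Here $v_z(r)=(|r|^2+z^2)^{-1/2}$, and $r_j$ and $r$ are the planar positions of the electrons and the hole. The probe layer and the acceptor lie at distances $d>0$ and $d_A>d$ from the crystal. For $Q=1$ the ionized acceptor is included. For $Q=0$, $I(E)$ is the density of states considered in Ref.~\cite{zf}.

For the first result we take $N$ mobile electrons and clamp the sample by holding all others at their lattice sites $x_j$. There is a neutralizing background, and lattice sums are taken over expanding discs. By a crystal we mean that $\Omega$ is the antisymmetrization of a normalized state $\tilde\Omega$ of labeled electrons whose guiding centers $R_j$ fluctuate by $O(l)$. Precisely, any product of $k$ components of the operators $R_j-x_j$, applied to $\tilde\Omega$, has norm at most $A_kl^k$, with fixed constants $A_k$. The usual Gaussian crystal states \cite{trial} are of this kind. No other property of $\Omega$ is used.

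\emph{Fix $d$, $d_A$, $Q$ and any $T>0$. There is a radius $\Lambda$ such that, if all electrons within $\Lambda$ of the origin are mobile, then for every $k$ and all sufficiently small $l$,}
\begin{equation}
|G(t)|\le C_k\,(l|t|)^{-k}\qquad\text{for }|t|\le T/l^2 .
\label{A}
\end{equation}
\emph{Neither $\Lambda$ nor $C_k$ depends on $N$ or on the position of the acceptor in the unit cell.} How small $l$ must be may depend on $N$ and $k$.

To see the consequence, define $I_T$ by inserting the factor $\max(0,1-l^2|t|/T)$ in the integral for $I$. This is the spectrum convolved with a nonnegative resolution function of width $l^2/T$. Equation (\ref{A}) with $k=4$ gives $|I_T''|\le Cl^{-3}$. Any nonnegative function satisfies $|I_T'|^2\le2I_T\sup|I_T''|$, and hence
\begin{equation}
\big|\sqrt{I_T(E)}-\sqrt{I_T(E')}\big|\le C\,l^{-3/2}|E-E'| .
\label{flat}
\end{equation}
The same holds after averaging over acceptor positions. For a rigid lattice with $Q=0$ and integer $1/\nu$, each of the lowest bands is narrow and has weight $\nu$, so the averaged $I_T$ has separate peaks of height of order $T$. According to Eq.~(\ref{flat}), the true $\sqrt{I_T}$ changes by only $O(\nu^{1/4})$ between such a peak and the neighboring gap.

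We prove Eq.~(\ref{A}) by first following the classical drift motion. Let $\alpha,\beta$ label the electrons, the hole and the acceptor, with charges $\sigma_\alpha=1,-1,Q$, and put $x_\alpha=0$ for the last two. Write $u_\alpha=R_\alpha-x_\alpha$, $x_{\alpha\beta}=x_\alpha-x_\beta$, $u_{\alpha\beta}=u_\alpha-u_\beta$ and $\br{x}=(1+|x|^2)^{1/2}$, and let $R$ be the guiding center of the hole. In the time $\tau=l^2t$ the mobile charges obey
\begin{equation}
\dot u_\alpha=\sigma_\alpha J\nabla_\alpha H,\qquad u_\alpha(0)=0,
\label{drift}
\end{equation}
where $J$ is a rotation by a right angle and $H$ is the electrostatic energy. Throughout, $|\tau|\le T$, and the positive constants $c,C$ may depend on $T,d,d_A$ but not on $N$.

The first step is to exclude close collisions. We use Onsager's smearing of charges, in the manner of modulated-energy estimates \cite{smear}. Replace each charge by a smooth spherical cloud, with positive density inside the radius $\rho=\min(1,d,d_A-d)/4$. By Newton's theorem this changes only the interaction of overlapping electrons, which it lowers by some $p(r)\ge0$. The function $p$ vanishes for $r\ge2\rho$, exceeds a positive constant for $r\le\rho$, and obeys $r|p'|\le C(1+p)$. Let $\Phi$ be the periodic potential felt by a cloud in the perfect lattice, and let ${\bf e}$ be the electric field of the difference between the actual smeared charge and that of the perfect lattice. Then
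\begin{equation}
H={\cal E}+\sum_j[\Phi(R_j)-\Phi(x_j)]+O(1),\qquad
{\cal E}=\int\frac{|{\bf e}|^2}{8\pi}+\sum_{j<k}p(|R_j-R_k|),
\end{equation}
up to a fixed constant, with ${\cal E}=O(1)$ initially. Let $\theta$ be a smooth periodic function comparable to the squared distance from the lattice, and set $\Theta=\sum_j\theta(R_j)$. The sites are critical points of $\Phi$, so $|\Phi-\Phi(x_j)|$, $|\nabla\Phi|^2$ and $|\nabla\theta|^2$ are all at most $C\theta$. Conservation of energy gives ${\cal E}\le C(1+\Theta)$.

The number $n_o$ of overlapping pairs is at most $C({\cal E}+\Theta)$. Indeed, tile the plane by squares of diameter $\rho$, with occupations $m_i$. The overlapping pairs that involve a multiply occupied square number at most $C\sum_im_i(m_i-1)\le C{\cal E}$. An electron belongs to a bounded number of the remaining pairs, and in each of them either $p\ge c$ or one member has $\theta\ge c$.

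Now consider $\dot\Theta=\sum_j\nabla\theta(R_j)\cdot J\nabla_jH$, to which the clamped electrons contribute zero. The potential $\Phi$ gives at most $C\Theta$. The field ${\bf e}$ gives at most $C{\cal E}^{1/2}(\Theta+n_o)^{1/2}$, by the Schwarz inequality. An overlapping pair gives at most $|\nabla\theta(R_j)-\nabla\theta(R_k)||p'|\le C(1+p)$. Thus $|\dot\Theta|\le C(1+\Theta)$, and $\Theta$ and ${\cal E}$ stay bounded. It follows that the electrons stay a distance $c$ apart and that all velocities and displacements are bounded. The three-dimensional distance $\varrho$ between charges $\alpha$ and $\beta$ therefore exceeds $\eta\br{x_{\alpha\beta}}$, for some $0<\eta<1$ independent of $N$.

The motion is consequently unchanged if $1/\varrho$ is replaced by $\phi_{\alpha\beta}=\zeta(\varrho/\eta\br{x_{\alpha\beta}})/\varrho$, where $\zeta$ rises smoothly from $0$ at $1/4$ to $1$ at $1/2$. These potentials are central and satisfy, everywhere,
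\begin{equation}
|\partial^m\phi_{\alpha\beta}|\le C_m\br{x_{\alpha\beta}}^{-1-m}.
\label{sym}
\end{equation}
Call the resulting Hamiltonian $\tilde H$. Its gradient is $\nabla_\alpha\tilde H=F_\alpha+\sum_\beta f_{\alpha\beta}$, where
\begin{equation}
f_{\alpha\beta}=\sigma_\alpha\sigma_\beta[\nabla\phi_{\alpha\beta}(x_{\alpha\beta}+u_{\alpha\beta})-\nabla\phi_{\alpha\beta}(x_{\alpha\beta})],
\qquad |f_{\alpha\beta}|\le\frac{C|u_{\alpha\beta}|}{\br{x_{\alpha\beta}}^{3}} .
\label{f}
\end{equation}
For electrons $F_j=\nabla(Qv_{d_A}-v_d)(x_j)$, and for the hole $F$ is bounded. Since
\begin{equation}
\sum_\beta\br{x_{\alpha\beta}}^{-3}\br{x_\beta}^{-m}\le C\br{x_\alpha}^{-m}\qquad(0\le m\le3),
\label{conv}
\end{equation}
Gronwall's inequality gives
\begin{equation}
|u_\alpha|+|\dot u_\alpha|\le C\br{x_\alpha}^{-2-Q}.
\label{decay}
\end{equation}
The equations of motion of $\tilde H$ are Lipschitz in $\sup_\alpha|u_\alpha|$. They therefore also have a solution with no electrons clamped, which obeys Eq.~(\ref{decay}), and clamping changes its $u_\alpha$ and $\dot u_\alpha$ by $O(\Lambda^{-2})$. We may thus work with the infinite lattice and choose $\Lambda$ at the end.

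The second step is to show that the lattice does not return. We claim that there are $L$ and $c>0$ such that, at each $|\tau|\le T$,
\begin{equation}
c|\tau|\le|u_j(\tau)|\le1/4\quad\text{for some $j$ with }L\le|x_j|\le2L .
\label{witness}
\end{equation}
The upper bound follows from Eq.~(\ref{decay}) once $L$ is large. For $Q=0$ the lower bound comes from the net charge of the hole. Here $|F_j|\sim|x_j|^{-2}$, while splitting the sum at $|x_{jk}|=|x_j|/2$ gives
\[
\sum_k\br{x_{jk}}^{-3}|F_j-F_k|\le C\br{x_j}^{-3}\ln(2+|x_j|).
\]
We apply Eqs.~(\ref{f}) and (\ref{conv}) and Gronwall's inequality to $u_j-\tau JF_j$, and find $\dot u_j=JF_j+O(|x_j|^{-5/2})$. A distant electron thus drifts steadily in one direction, which proves the claim.

For $Q=1$ the disturbance is neutral, and its dipole moment depends on the unknown motion near the acceptor. Conservation of angular momentum, however, fixes the axial part of its quadrupole moment. To isolate this part we measure the rotation of a distant ring,
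\begin{equation}
Z=-\sum_jb(x_j)\cdot Ju_j,\qquad \dot Z=\sum_jb(x_j)\cdot\nabla_j\tilde H .
\end{equation}
Here $b(x)=b_0(|x|/L)\,x/|x|$, with $b_0\ge0$ a smooth bump supported in $(1,2)$. Define
\[
g(r,z)=n\int d^2y\;b(y)\cdot\nabla v_z(y-r),\qquad g(r)=g(r,0).
\]
This is a fixed function of $|r|/L$ and $z/L$. For bounded $r$ and $z$, expansion of $v_z$ gives
\begin{equation}
g(r,z)=g(r)+\kappa z^2/L^2+O(L^{-4}),\qquad\kappa=\frac{3n}{2}\int d^2y\,\frac{b_0(|y|)}{|y|^4}>0.
\label{kappa}
\end{equation}
For $|r|\le3L/4$, Poisson summation shows that $\sum_jb(x_j)\cdot\nabla v_z(x_j-r)$ agrees with $g(r,z)$ to all orders in $1/L$, together with its $r$ derivatives.

For a pair of electrons write $f_{jk}=f^{(1)}_{jk}+f^{(2)}_{jk}$, where $f^{(1)}$ is linear in $u_{jk}$ and $|f^{(2)}_{jk}|\le C|u_{jk}|^2|x_{jk}|^{-4}$. Then $\sum_kf^{(1)}_{jk}=(Du)_j$, where the symmetric dynamical matrix $D$ has the Fourier transform $2\pi n\,qq^T/|q|+O(q^2)$ \cite{bm}. Applying this to $b$, and to the divergence-free field $a=-J\nabla g$, gives uniformly in $k$
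\begin{equation}
(Db)_k=\nabla g(x_k)+O(L^{-2}),\qquad(Da)_k=O(L^{-3}).
\label{D}
\end{equation}

There are three contributions to $\dot Z$.
(i) The linear forces give $\sum_ku_k\cdot(Db)_k=\sum_ku_k\cdot\nabla g(x_k)+O(L^{-3})$. Here we use Poisson summation for $|x_k|\le L/2$, and Eq.~(\ref{D}) for the other sites, on which $\sum|u_k|=O(1/L)$.
(ii) The terms $f^{(2)}_{jk}$ with $|x_k|>L/2$ total $O(L^{-4})$. In the rest we may set $u_j=0$ at a cost $O(L^{-4})$. They then give $\sum_k[g(R_k)-g(x_k)-u_k\cdot\nabla g(x_k)]$, and extending this sum to all $k$ costs $O(L^{-6})$.
(iii) The acceptor and the hole give $g(0,d_A)-g(R,d)+O(L^{-4})$.
Adding these and using Eq.~(\ref{kappa}),
\begin{equation}
\dot Z=\kappa\,\frac{d_A^2-d^2}{L^2}+Y+O(L^{-3}),\qquad Y=\sum_\alpha\sigma_\alpha[g(R_\alpha)-g(x_\alpha)] .
\label{Zdot}
\end{equation}

It remains to show that $Y$ is negligible. We have $Y(0)=0$ and $\dot Y=\sum_\alpha a(R_\alpha)\cdot\nabla_\alpha\tilde H$. The field $a$ has the form $\gamma(x)Jx$, with $\gamma$ smooth and radial, $|\gamma|\le CL^{-2}$ and $|\nabla\gamma|\le CL^{-2}/(L+|x|)$. Near the origin it is the rigid rotation $Mx$, where $M=\gamma(0)J$, and $|\nabla a-M|\le CL^{-2}\min(1,|x|/L)$. The forces exerted by the acceptor are radial and drop out of $\dot Y$.

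In the electron-electron part of $\dot Y$ we may replace $a(R_j)$ by $a(x_j)+Mu_j$, at a total cost $O(L^{-3})$ by Eq.~(\ref{decay}). A central potential obeys $My\cdot\nabla\phi(y)=0$. Setting $y=x_{jk}+u_{jk}$ and removing the terms of order zero and one in $u_{jk}$, we get $Mu_{jk}\cdot f_{jk}=-Mx_{jk}\cdot f^{(2)}_{jk}$. This part therefore becomes
\[
\sum_ku_k\cdot(Da)_k+\sum_{j<k}[a(x_j)-a(x_k)-Mx_{jk}]\cdot f^{(2)}_{jk}.
\]
The first sum is $O(L^{-3})$ by Eq.~(\ref{D}). The second is bounded by
\[
CL^{-2}\sum_{j\ne k}\frac{|u_j|^2}{|x_{jk}|^3}\min\Big(1,\frac{|x_j|+|x_{jk}|}{L}\Big)=O(L^{-3}\ln L).
\]
The pair formed by electron $j$ and the hole contributes
\[
[\gamma(R)-\gamma(R_j)]\,(R\cdot JR_j)\,[\br{x_j}^{-3}+O(\br{x_j}^{-4})].
\]
Up to $O(L^{-3}\ln L)$, these terms add to $R\cdot J\sum_j[\gamma(0)-\gamma(x_j)]\,x_j/\br{x_j}^3$. The summand is an odd function of $x_j$, so its integral over discs vanishes. Its gradient is at most $CL^{-2}\min(1,\br{x}/L)\br{x}^{-3}$, so the sum differs from the integral by $O(L^{-3}\ln L)$. Hence $Y=O(L^{-3}\ln L)$. For large $L$, Eq.~(\ref{Zdot}) now bounds $\dot Z$ below by a positive constant, and Eq.~(\ref{witness}) follows. For both values of $Q$ we have bounded a fixed finite combination of velocities away from zero, so the claim survives clamping when $\Lambda$ is large.

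The third step is to show that the quantum state follows this trajectory, as in Hepp's treatment of the classical limit \cite{hepp}. Let $\tilde\psi(\tau)=e^{-i\tilde Ht}\chi\tilde\Omega$. Let $\xi$ stand for any component of a guiding-center operator minus its classical value at time $\tau$. Let $\mu_k(\tau)$ be the largest norm of a product of $k$ such factors applied to $\tilde\psi(\tau)$, so that $\mu_0=1$ and $\mu_k(0)\le C_kl^k$.

Projection on the Landau level convolves each $\phi_{\alpha\beta}$ with a Gaussian of width $O(l)$. This preserves Eq.~(\ref{sym}) and changes $\nabla\phi_{\alpha\beta}$ by $O(l^2\br{x_{\alpha\beta}}^{-4})$. With these potentials in Weyl order, Eq.~(\ref{drift}) is the exact Heisenberg equation. By Taylor's formula, each pair contributes to $\dot\xi$ a bounded number of terms of the form $B\xi'$ or $l^2B$. The symbol of each $B$ involves at most two particles, and it and all its derivatives are $O(\br{x_{\alpha\beta}}^{-3})$. The Calder\'on-Vaillancourt theorem \cite{cv} bounds the norm of such an operator by the suprema of finitely many derivatives of its symbol. Commuting $B$ to the left through a factor $\xi$ produces a term with that factor removed, one more derivative, and a factor $l^2$. Summing over $\beta$, we obtain
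\begin{equation}
|\dot\mu_k|\le C_k\sum_{m=0}^kl^{2m}\mu_{k-m},\qquad\text{and so}\qquad\mu_k(\tau)\le C_kl^k
\label{mom}
\end{equation}
by induction on $k$, uniformly in $N$.

Take the electron in Eq.~(\ref{witness}), and the component of its displacement operator along $u_j(\tau)$. Split the spectrum of this operator at $|u_j(\tau)|/2$. By Eq.~(\ref{mom}) and Chebyshev's inequality, $\tilde\psi(0)$ and $\tilde\psi(\tau)$ lie on opposite sides, apart from pieces of norm at most $C_k(l/|\tau|)^k$. Therefore
\begin{equation}
|\br{\tilde\psi(0)|\tilde\psi(\tau)}|\le C_k(l/|\tau|)^k=C_k(l|t|)^{-k}.
\label{overlap}
\end{equation}

Finally we restore the Coulomb singularity and Fermi statistics. Only here do the estimates depend on $N$. By Eq.~(\ref{mom}), outside any fixed neighborhood of the classical configuration the wave function $\tilde\psi$ decays rapidly and is $O(l^\infty)$, that is, smaller than every power of $l$. This holds pointwise, because a lowest-Landau-level function is bounded by its local $L^2$ norm times a power of $1/l$. The potentials in $H$ and $\tilde H$ agree near the classical configuration, and their difference is locally integrable with at most polynomial growth. The Landau-level projection maps $L^1$ to $L^2$ with a norm that is a power of $1/l$. Thus $\|(H-\tilde H)\tilde\psi\|=O(l^\infty)$, and Duhamel's formula gives $e^{-iHt}\tilde\psi(0)=\tilde\psi(\tau)+O(l^\infty)$.

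Up to $O(l^\infty)$, $G(t)$ is then the signed sum of the overlaps of $\tilde\psi(\tau)$ with the permutations of $\tilde\psi(0)$. For $|\tau|$ below a fixed $\tau_0$ all displacements are less than $1/4$, so only the identity contributes more than $O(l^\infty)$, and Eq.~(\ref{overlap}) applies. For $\tau_0\le|\tau|\le T$, Eq.~(\ref{witness}) places an electron a fixed distance from every site, and all the overlaps are $O(l^\infty)$. Since $(l|t|)^{-k}\ge(l/T)^k$, these remainders can be absorbed for small $l$. This proves Eq.~(\ref{A}).

The failure of this geometry has a simple origin. The hole moves the lattice on the same time scale as the lattice moves the hole. Increasing $d$ does not help, since it weakens the periodic potential exponentially but weakens the coupling to long-wavelength vibrations only as a power \cite{estimate}. What is needed is to weaken all wavelengths by the same factor.

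A metallic plane does this. Place an ideal conductor parallel to the crystal at a fixed distance $z_c$. Put the probe layer between them, at a distance $s$ from the conductor, and put the acceptors at a distance $s_A<s$ from it. From now on $H_c$ and $\Omega$ refer to the crystal in the presence of the conductor. They do not depend on $s$, and $\nu$ need not be small. The potential of the crystal at a distance $z$ from the conductor is
\[
\varphi_z(r)=\sum_j\,[v_{z_c-z}-v_{z_c+z}](r-r_j),
\]
and Eq.~(\ref{H}) is replaced by $H=H_c+W$, with
\begin{equation}
W(r)=-\varphi_s(r)+Q\,[\varphi_{s_A}(0)-v_{s-s_A}(r)+v_{s+s_A}(r)].
\end{equation}
The kernel in $\varphi_z$ is positive and has integral $4\pi z$. The Pauli principle limits the density in a Landau level to $1/2\pi l^2$, so $0\le\varphi_z\le2z/l^2$ as an operator. In the same way, the attraction between hole and acceptor has norm at most $2s_A/l^2$. Hence $\|W\|\le w\equiv4s/l^2$, however large the crystal.

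Let $V=\br{\Omega|W|\Omega}$ be the one-particle Hamiltonian of the hole in the exact mean potential, and let $G_0(t)=\br{\chi|e^{-iVt}|\chi}$. Let $S_r(d\omega)$ be the noise spectrum of the potential at the point $r$. This is the spectral measure of $H_c$ in the vector $\delta W(r)\Omega$, where $\delta W(r)=W(r)-\br{\Omega|W(r)|\Omega}$. Define
\begin{equation}
\varepsilon^2=\sup_r\int\frac{S_r(d\omega)}{\omega^2+w^2}.
\end{equation}
Our second result is as follows. \emph{At all times,}
\begin{equation}
|G(t)-G_0(t)|\le\varepsilon\,(2+3w|t|).
\label{B1}
\end{equation}
\emph{If an interval $[E_1,E_2]$ lies at a distance $\Delta>0$ from the spectrum of $V$, and $I_0$ is the spectrum corresponding to $G_0$, then}
\begin{equation}
\int_{E_1}^{E_2}I\,dE\le\varepsilon^2\Big(1+\frac{3w}{\Delta}\Big)^2,\qquad
\Big|\int_{-\infty}^{E_1}(I-I_0)\,dE\Big|\le\varepsilon\Big(2+\frac{3w}{\Delta}\Big).
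\label{B2}
\end{equation}

To prove this we dress the hole to first order, with the energy denominator cut off at $w$. Let $P$ map any hole state to its product with $\Omega$, and put
\[
K=(H_c-iw)^{-1}(WP-PV),\qquad X=P-K.
\]
The operator $K$ multiplies the hole wave function by the vector $(H_c-iw)^{-1}\delta W(r)\Omega$ and then projects on the Landau level. Hence $\|K\|\le\varepsilon$. Since $H_cP=0$ and $H_cK=WP-PV+iwK$,
\begin{equation}
HX-XV=-iwK-WK+KV,\qquad\|HX-XV\|\le3w\varepsilon .
\label{inter}
\end{equation}
Duhamel's formula gives $\|e^{-iHt}X-Xe^{-iVt}\|\le3w\varepsilon|t|$. Replacing $X$ by $P$ costs $2\varepsilon$, which proves Eq.~(\ref{B1}).

For Eq.~(\ref{B2}) we use the Davis-Kahan inequality \cite{dk}. It states that $\|X'\|\le\|H'X'-X'V'\|/\Delta$ for self-adjoint $H'$ and $V'$, if the spectrum of one lies in an interval or half-line at distance $\Delta$ from the spectrum of the other. Let $\Pi$ be the spectral projector of $H$ on $[E_1,E_2]$. Equation (\ref{inter}) then gives $\|\Pi X\|\le3w\varepsilon/\Delta$, so $\|\Pi P\|\le\varepsilon(1+3w/\Delta)$. This is the first bound. Next let $\Pi_H$ and $\Pi_V$ be the spectral projectors of $H$ and $V$ below $E_1$. Then
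\[
\Pi_HX-X\Pi_V=\Pi_HX(1-\Pi_V)-(1-\Pi_H)X\Pi_V .
\]
Each term has norm at most $3w\varepsilon/\Delta$. They act on orthogonal subspaces and have orthogonal ranges, so their difference obeys the same bound. Replacing $X$ by $P$ gives the second inequality.

These bounds are useful because $\varepsilon\to0$ as $s\to0$, even for an infinite crystal with gapless phonons. We assume only that $\Omega$ is periodic and is the sole zero-energy state in the Hilbert space generated from it by local operators. This describes a pure phase, with a definite lattice position. The kernel of $\varphi_z/z$ converges in $L^1$ to $2z_c/(r^2+z_c^2)^{3/2}$. By the Pauli bound, $\varphi_z(r)/z$ therefore converges in norm, uniformly in $r$, to an operator that is continuous in $r$. Apart from a vanishing error, the contributions of the hole and the acceptor to $\delta W(r)\Omega/w$ are thus lattice translates of vectors in a fixed compact set orthogonal to $\Omega$. On that set $w(H_c-iw)^{-1}$ tends uniformly to zero, by the spectral theorem. Hence $\varepsilon\to0$.

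If in addition $Qs_A/s\to0$, then $V/s$ converges in norm to the Hofstadter Hamiltonian
\begin{equation}
V_*=-4\pi\sum_{\bf G}\rho_{\bf G}\,e^{-|{\bf G}|z_c-|{\bf G}|^2l^2/4}\,e^{i{\bf G}\cdot R},
\label{Vstar}
\end{equation}
where $\rho_{\bf G}$ are the Fourier coefficients of the exact crystal density. Averaging an expectation value in $\chi$ over acceptor positions gives the trace per state of the Landau level. By Eq.~(\ref{B1}), \emph{the averaged PL spectrum, as a distribution in $E/s$, converges to the density of states of $V_*$.} Inside any open gap of $V_*$ the ratio $w/\Delta$ stays bounded. By Eq.~(\ref{B2}), the weight in any closed interval of that gap is $O(\varepsilon^2)$.

A rate of convergence requires more information about the crystal, and for this purpose only we use the harmonic approximation. With the conductor present, both eigenvalues of the dynamical matrix of a stable lattice are of order $q^2$. A fraction $O(\omega)$ of the modes then has frequency $\omega_q\le\omega$, and their annihilation operators obey $\|[b_q,W(r)]\Omega\|^2\le Cs^2/N$. Every excited state with energy at most $\omega$ contains such a phonon, so
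\[
S_r([0,\omega])\le\sum_{\omega_q\le\omega}\|b_q\,\delta W(r)\Omega\|^2\le Cs^2\omega .
\]
This gives $\varepsilon^2=O(s)$ at fixed $\nu$. The weight in a given gap is then $O(s)$, and gaps whose relative width is large compared with $s^{1/2}$ are resolved.

The screened geometry has several advantages. (1) Exchange, anharmonicity and zero-point motion are all included, and they enter the limiting spectrum only through $\rho_{\bf G}$. (2) No gap in the phonon spectrum is needed. (3) Every open gap of $V_*$ appears, for rational or irrational $\nu$. (4) The fraction of the intensity below a gap tends to the value $m_1+m_2\nu$, with the integers $m_1,m_2$ that label the gap \cite{tknn}. Its field dependence tests the existence of a unit cell without any knowledge of $\rho_{\bf G}$. (5) The conductor can also serve as a tunneling electrode, as in Ref.~\cite{jang}. This realizes $Q=0$ and removes the demanding condition on $s_A$. The price is that the gaps are proportional to $s$ and must still exceed the broadening due to disorder, temperature and dissipation in the metal, which we have not included.

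In summary, we have examined PL from a full Landau level near a WC with the dynamics of the crystal fully retained. In the unscreened geometry the distant electrons keep drifting after the recombination, and in the dilute limit this removes all Hofstadter gaps. When the probe layer is placed close to a metallic plane, the exact spectrum approaches the full Hofstadter spectrum of the correlated crystal, with an error controlled by the low-frequency noise of its potential.

\end{document}
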